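\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\C{{\mathbf C}} \def\Z{{\mathbf Z}} \def\Q{{\mathbf Q}}
\def\Eq{{\mathbf E_q}} \def\sq{\sigma_q}
\def\GL{\mathrm{GL}} \def\diag{\mathrm{diag}}
\def\F{{\mathcal F}} \def\X{{\mathcal X}} \def\G{{\mathfrak G}}
\def\Aa{{\mathscr A}} \def\Hh{{\mathscr H}}
\def\Ra{{\C\{z\}}} \def\Rf{{\C[[z]]}} \def\Kf{{\C((z))}}

\title{The local analytic classification of $q$-difference equations\\
by removal of essential singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramis, Sauloy and Zhang described the analytic classes in a formal class of
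$q$-difference equations by normal forms, by sheaf cohomology and by
summation. We give short proofs of the three descriptions, including both
$q$-analogs of the Birkhoff--Malgrange--Sibuya theorem. They rest on two
remarks. First, if the equations may have an essential singularity, the
cohomological classification is a Cousin problem, and a geometric series
removes the singularity. Second, every unipotent solution of the conjugacy
equation is asymptotic to the formal one, with $q$-Gevrey bounds, so that
asymptotic solutions need no construction.
\end{abstract}

\section{Introduction}

\subsection{The problem}

\subsubsection{Birkhoff's program and the classification theorem}

In 1941, Birkhoff and Guenther \cite{BG} asked for a complete local theory of
linear $q$-difference equations: canonical forms, invariants, and a meaning
for divergent solutions. For $|q|\neq1$, the answer is the classification
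theorem of Ramis, Sauloy and Zhang \cite{RSZ}. It describes in three ways the
set $\F(M_0)$ of analytic classes in the formal class of a pure module $M_0$
with slopes $\mu_i$ and multiplicities $r_i$.
\begin{itemize}
\item[--] \emph{Cohomology.} There is a natural bijection
$\F(M_0)\simeq H^1(\Eq,\Lambda_I(M_0))$, where $\Eq=\C^*/q^\Z$ and
$\Lambda_I(M_0)$ is the Stokes sheaf. This is the ``second main theorem'' of
\cite{RSZ}. It is derived there from the ``first main theorem'', which
identifies formal modulo convergent points of a linear algebraic group $G$
with $H^1(\Eq,\Lambda_I^G)$.
\item[--] \emph{Normal forms.} The set $\F(M_0)$ is an affine space of
dimension $\sum_{i<j}r_ir_j(\mu_j-\mu_i)$. For integral slopes, the
Birkhoff--Guenther normal form provides coordinates.
\item[--] \emph{Summation.} For integral slopes, the formal conjugacy has a
sum along each generic divisor, and the quotient of two sums with disjoint
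divisors is a complete invariant.
\end{itemize}
All these statements are proved below. The proofs are our only contribution.

\subsubsection{The earlier proofs}

In \cite{RSZ}, the cohomological description requires an existence theorem
for asymptotic solutions, Whitney's extension theorem, regularly separated
sets and the Newlander--Nirenberg theorem. Summability requires a theory of
$q$-Gevrey expansions, with its own Borel--Ritt theorem.

The most elementary proof of the second main theorem that we know is
Sauloy's \cite{S04}. It assumes integral slopes. It builds privileged
cocycles by summation with theta functions, then compares them with $H^1$
through a d\'evissage of the Stokes sheaf by vector bundles. Sauloy later
extended the theorem to all slopes \cite[th.~4]{S20}. The first main theorem
is not proved in \cite{S04}.

Our proof of the second main theorem holds for all slopes. It uses no
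summation, theta function, normal form, dimension count or exact sequence of
non-abelian cohomology, and it is independent of the first main theorem.

\subsubsection{What is borrowed and what is left out}

The closest earlier results are the following. For integral slopes,
proposition~\ref{prop:removal} follows from the normal forms with essentially
singular coefficients in \cite[\S2.2]{S04}. Here it is proved directly, and
it becomes the main step. The abelian counterpart of
proposition~\ref{prop:descent} is lemma~2.1 of van der Put and Reversat
\cite{PR}. The construction of sums in theorem~\ref{theo:sum}\,(i) is that of
\cite[th.~3.7]{S04}, and the induction on blocks is common to \cite{S04} and
\cite{RSZ}. The proof of lemma~\ref{lemm:asymp} is in the spirit of the
Ramis--Sibuya theorem of classical Gevrey asymptotics. For the first main
theorem we use Malgrange's idea \cite{Ma} of splitting a cocycle smoothly and
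correcting by a $\bar\partial$-equation, but we need only a continuous
solution of that equation. For the passage to subgroups, compare Babbitt and
Varadarajan \cite{BV}, who treat the differential case.

The general $q$-Gevrey function theory and the examples of \cite{RSZ} are of
independent interest. They are not needed here, and we do not reprove them.

\subsection{Contents of the paper}

Section~\ref{sec:gen} puts the problem in matrix form and removes essential
singularities. Section~\ref{sec:BMS} proves the two main theorems
(theorems~\ref{theo:second} and~\ref{theo:first}). The affine structure is
deduced in section~\ref{sec:affine}. Summation and Stokes matrices are
treated in section~\ref{sec:sum}.

From the theory of $q$-difference modules we quote only the facts needed to
state the problem, recalled in \ref{ss:matrices}. From function theory we use
the solvability of the additive Cousin and Mittag-Leffler problems on plane
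domains \cite[th.~1.4.5 and 1.4.3]{Ho}, the Cauchy transform and Weyl's
lemma. The dimension formula uses the Riemann--Roch formula $h^0-h^1=\deg$
for vector bundles on $\Eq$.

\subsection{General notations}

Throughout, $|q|>1$, $\sq f(z):=f(qz)$, and $p:\C^*\to\Eq$ is the projection.
We put $K:=\C(\{z\})$. We write $R\supset K$ for the ring of germs of
holomorphic functions on a \emph{punctured} neighborhood of $0$, with no
growth condition. Gauge transformations act by $F[A]:=(\sq F)AF^{-1}$. For a
series $\hat f$, we write $S_N\hat f$ for the sum of its terms of degree
$<N$. Matrices carry an operator norm, and $c$ denotes various constants.
Our quotients are left quotients; inverting matrices gives the right
quotients of \cite{RSZ}.

\section{Triangular systems and essential singularities}\label{sec:gen}

\subsection{Matricial description}\label{ss:matrices}

An analytic $q$-difference module is a pair $(K^n,A^{-1}\sq)$ with
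$A\in\GL_n(K)$. It has a unique filtration whose quotients are pure isoclinic
of increasing slopes. This filtration is functorial, and the slopes and their
multiplicities are formal invariants \cite{SFil}.

Fix $M_0=P_1\oplus\dots\oplus P_k$, where $P_i$ is pure isoclinic with rank
$r_i$, slope $\mu_i\in\Q$ and matrix $B_i$, and $\mu_1<\dots<\mu_k$. Put
$A_0:=\diag(B_1,\dots,B_k)$. By definition, $\F(M_0)$ is the set of
isomorphism classes of modules $M$ equipped with an isomorphism
$\mathrm{gr}\,M\simeq M_0$.

Let $\G$ be the group of block upper triangular matrices with identity
diagonal blocks. Let $\X(K)$, resp.\ $\X(R)$, be the set of block upper
triangular matrices over $K$, resp.\ $R$, with block diagonal $A_0$. Lifting
the bases of the $P_i$ to $M$ shows that
$$
\F(M_0)=\G(K)\backslash\X(K).
$$
Let $A,A'$ have upper blocks $U_{ij},V_{ij}$, and let $F\in\G$. Put
$L_{ij}(X):=(\sq X)B_j-B_iX$. The relation $F[A']=A$ reads
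\begin{equation}\label{eq:blocks}
L_{ij}(F_{ij})+V_{ij}
=U_{ij}+\sum_{i<l<j}\bigl(U_{il}F_{lj}-(\sq F_{il})V_{lj}\bigr)
\qquad(i<j).
\end{equation}
The sum involves only blocks nearer to the diagonal, so this system can be
studied by induction on $j-i$.

Call $A\in\X(K)$ \emph{prepared} if the $\mu_i$ are integers and
$\diag(z^{-\mu_i}I_{r_i})\,A\in\GL_n(\Ra)$. Every $A$ becomes prepared after a
ramification $z=t^r$, with $\sq t=q^{1/r}t$, and a block diagonal gauge
transformation. Indeed, let $e$ be a cyclic vector of $P_i$ and let
$\Phi:=B_i^{-1}\sq$. That the Newton polygon has the single slope $\mu_i$
means that $z^{\mu_i}\Phi$ maps the $\C\{t\}$-lattice with basis
$(z^{l\mu_i}\Phi^le)_{0\le l<r_i}$ onto itself. This prepares the diagonal
blocks. The transformation $\diag(z^{-iN}I_{r_i})$, with $N$ large, then
prepares the others. When $\mu_i\in\Z$, one can even take
$B_i=z^{\mu_i}A_i$ with $A_i$ constant \cite[\S1]{S00}. As in \cite{RSZ},
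normal forms and sums will refer to that choice.

When $A_0$ is prepared, we identify blocks with vectors and get
$L_{ij}=-B_i(1-T)$, where
\begin{equation}\label{eq:T}
T=z^d\,C(z)\,\sq,\qquad d\ge1,\quad C\text{ holomorphic at }0.
\end{equation}
Here $d=\mu_j-\mu_i$. The series $\sum T^l$ converges $z$-adically, so
$L_{ij}$ is bijective over $\Kf$. This holds for all slopes, since $L_{ij}$
preserves each summand of $\C((t))=\bigoplus_{0\le a<r}t^a\,\Kf$. By
\eqref{eq:blocks}, each $A\in\X(K)$ therefore has a unique \emph{formal
conjugacy} $\hat F_A\in\G(\Kf)$ such that $\hat F_A[A_0]=A$.

\subsection{Removal of essential singularities}

\begin{lemm}\label{lemm:key}
For $i<j$, the operator $L_{ij}$ is bijective on matrices with entries in
$R/K$.
\end{lemm}

\begin{proof}
Ramification replaces $R/K$ by $\bigoplus_{0\le a<r}t^a(R/K)$, and $L_{ij}$
preserves each summand. So it suffices to treat $1-T$, with $T$ as in
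\eqref{eq:T}.

A vector over $R/\Ra$ is a principal part $x=\sum_{h<0}x_hz^h$ such that
$\|x\|_\rho:=\sum_{h<0}|x_h|\rho^h$ is finite for all small $\rho>0$. Since
$|q|>1$, we have $\|\sq x\|_\rho\le\|x\|_\rho$. Hence, for all small $\rho$,
$$
\|Tx\|_\rho\le\rho^d\Bigl(\sum_{h\ge0}|C_h|\rho^h\Bigr)\|x\|_\rho
\le\tfrac12\|x\|_\rho .
$$
So $\sum T^l$ inverts $1-T$ over $R/\Ra$. This inverse preserves the vectors
over $K/\Ra$, because $T$ lowers the order of a pole. Thus $1-T$ is bijective
over $K/\Ra$ as well, and therefore over $R/K$.
\end{proof}

\begin{prop}\label{prop:removal}
The map $\F(M_0)=\G(K)\backslash\X(K)\to\G(R)\backslash\X(R)$ is bijective.
\end{prop}

\begin{proof}
Use \eqref{eq:blocks} and induction on $j-i$. Given $A\in\X(R)$, surjectivity
in the lemma lets us choose each $F_{ij}$ over $R$ so that $V_{ij}$ is over
$K$. If $A,A'\in\X(K)$ and $F[A']=A$ with $F\in\G(R)$, injectivity in the
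lemma shows that each $F_{ij}$ is over $K$.
\end{proof}

\section{The two theorems of Birkhoff--Malgrange--Sibuya type}\label{sec:BMS}

\subsection{Asymptotics}

For $V\subset\Eq$ open, put $V^\epsilon:=p^{-1}(V)\cap\{|z|<\epsilon\}$. Let
$\Hh$ be the sheaf on $\Eq$ associated with
$V\mapsto\varinjlim_\epsilon\mathcal O(V^\epsilon)$. A section $f$ is
\emph{asymptotic} to $\hat f\in\Kf$ near a point if, for some neighborhood
$V$ of that point and some $\epsilon$, all the functions
$z^{-N}(f-S_N\hat f)$ are bounded on $V^\epsilon$. It is \emph{flat} if
$\hat f=0$. The sections having expansions in $\Rf$ form the sheaf $\Aa$ of
\cite[\S4.1]{RSZ}. By compactness and Riemann's removable singularity
theorem,
$$
\Hh(\Eq)=R,\qquad\Aa(\Eq)=\Ra .
$$

For an algebraic subgroup $G$ of $\GL_n(\C)$, let $\Lambda_I^G$ be the sheaf
of those $g\in G(\Aa)$ such that $g-I$ is flat. The \emph{Stokes sheaf}
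$\Lambda_I(M_0)$ consists of the $g\in\Lambda_I^{\GL_n}$ such that
$g[A_0]=A_0$. After shrinking a finite covering $(V_\alpha)$, we may always
assume that a cocycle $(g_{\alpha\beta})$ is defined on the sets
$V_\alpha^\epsilon\cap V_\beta^\epsilon$ for a single $\epsilon$, and that its
identities and estimates hold on the whole of these sets.

\subsection{Every solution is asymptotic}

\begin{lemm}\label{lemm:asymp}
Let $T$ be as in \eqref{eq:T}, let $b$ be holomorphic at $0$, and put
$\hat x:=\sum_{l\ge0}T^lb$. For each small $\rho>0$, there is a constant $c$
with the following property. Let $\rho<|z_0|\le|q|\rho$, and let $x$ be any
function on $\{z_0,q^{-1}z_0,\dots\}$ satisfying $x=b+Tx$ at the points
$z\ne z_0$ of this set. Then, at these points and for all $N\ge0$,
$$
|x(z)-S_N\hat x(z)|\le
\bigl(c(N+1)+|x(z_0)|\bigr)\,|q|^{N^2/(2d)}\,|qz/\rho|^N .
$$
\end{lemm}

\begin{proof}
The substitution $z\mapsto\rho z$ multiplies $C$ by $\rho^d$. So we may assume
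that $\rho=1$, and that $|C|\le1$ and $|b|\le M$ on the closed unit disc. Put
$w_l:=|q|^{-dl(l+1)/2}$. The function $u_l:=T^lb$ is holomorphic and bounded
by $Mw_l$ on the disc $|z|\le|q|^{-l}$. Extend it by $0$ outside. Then, for
all $z\in\C$,
$$
|u_l(z)-S_Nu_l(z)|\le(N+1)\,Mw_l\,|q^lz|^N .
$$
Outside the disc, this follows from Cauchy's inequalities. Inside, it follows
from them and Schwarz's lemma.

Let $z=q^{-m-1}z_0$ with $m\ge0$. This point lies in the $l$-th disc exactly
when $l\le m$. Iterating the equation $m+1$ times gives
$$
\Bigl|x(z)-\sum_{l\ge0}u_l(z)\Bigr|=|T^{m+1}x(z)|
\le w_m|x(z_0)|\le w_m\,|q^{m+1}z|^N\,|x(z_0)| .
$$
Add these estimates, using $S_N\hat x=\sum_lS_Nu_l$ and
$w_l|q|^{lN}\le|q|^{N^2/(2d)}\,|q|^{-dl/2}$.
\end{proof}

\begin{coro}\label{coro:asymp}
\textup{(i)} Let $A\in\X(K)$. Every local section $F$ of $\G(\Hh)$ such that
$F[A_0]=A$ is asymptotic to $\hat F_A$.

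\textup{(ii)} One has $\Lambda_I(M_0)=\{g\in\G(\Hh)\mid g[A_0]=A_0\}$.
\end{coro}

\begin{proof}
Ramification and block diagonal meromorphic gauge transformations do not
affect these statements, so we assume that $A$ is prepared.

(i) Fix $i<j$. Let $x$ and $u$ be the columns of blocks $(F_{lj})_{i\le l<j}$
and $(U_{lj})_{i\le l<j}$. Let $A_*$ be the principal submatrix of $A$ with
block indices $i,\dots,j-1$. Then
\begin{equation}\label{eq:column}
x=-A_*^{-1}u+A_*^{-1}(\sq x)B_j .
\end{equation}
This has the form $x=b+Tx$, with $d=\mu_j-\mu_{j-1}$. The lemma applies, and
$x(z_0)$ is bounded when $p(z_0)$ stays in a small neighborhood of a given
point.

(ii) The inclusion $\supset$ is (i) for $A=A_0$. Conversely, let
$g\in\Lambda_I(M_0)$ and let $X$ be the block $(i,j)$ of $g-I$, with $i\ge j$.
From $\sq X=B_iXB_j^{-1}$ we get $|X(qz)|\le c|X(z)|$ near $0$. So
$|X(z)|\le c^m|X(q^{-m}z)|$, which tends to $0$ by flatness. Thus $X=0$.
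\end{proof}

\subsection{The classification by the cohomology of the Stokes sheaf}

Let $A\in\X(R)$. Take a disc $D\subset\C^*$ close to $0$, so small that the
$q^{-m}D$ ($m\ge0$) are pairwise disjoint. Put $F:=I$ on $D$, and extend $F$
to the $q^{-m}D$ by the rule $F=A^{-1}(\sq F)A_0$. We thus get a covering
$(V_\alpha)$ of $\Eq$ and sections $F_\alpha\in\G(\Hh(V_\alpha))$ such that
$F_\alpha[A_0]=A$.

By corollary~\ref{coro:asymp}\,(ii), the $F_\alpha^{-1}F_\beta$ form a cocycle
of $\Lambda_I(M_0)$, and other local solutions give a cohomologous cocycle.
Write $\lambda(A)$ for its class. Replacing $A$ by $H[A]$, with $H\in\G(R)$,
replaces $F_\alpha$ by $HF_\alpha$ and leaves the cocycle unchanged.

\begin{prop}\label{prop:descent}
The map $\lambda:\G(R)\backslash\X(R)\to H^1(\Eq,\Lambda_I(M_0))$ is
bijective.
\end{prop}

\begin{proof}
If $\lambda(A)=\lambda(A')$, we can choose the local solutions
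$F_\alpha,F'_\alpha$ so that the two cocycles are equal. The
$F'_\alpha F_\alpha^{-1}$ then glue to some $H\in\G(R)$, and $H[A]=A'$.

Now let $(g_{\alpha\beta})$ be a cocycle of $\Lambda_I(M_0)$. View it as a
holomorphic $\G$-valued cocycle for the covering $(V_\alpha^\epsilon)$ of a
punctured disc. If its blocks with $0<j-i<s$ vanish, those with $j-i=s$ form
an additive cocycle. By Cousin's theorem, this has the form
$X_\beta-X_\alpha$, and in $(I+X_\alpha)g_{\alpha\beta}(I+X_\beta)^{-1}$ these
blocks vanish too. After $k-1$ steps, we have holomorphic maps
$F_\alpha:V_\alpha^\epsilon\to\G$ such that $F_\beta=F_\alpha g_{\alpha\beta}$.
Since $g_{\alpha\beta}[A_0]=A_0$, the matrices $F_\alpha[A_0]$ glue to some
$A\in\X(R)$, and $\lambda(A)$ is the given class.
\end{proof}

\begin{theo}[Second main theorem of \cite{RSZ}]\label{theo:second}
Let $M_0$ be pure, with arbitrary slopes. Each $A\in\X(K)$ admits local
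solutions $F_\alpha$ of $F[A_0]=A$ asymptotic to $\hat F_A$, and
$A\mapsto(F_\alpha^{-1}F_\beta)$ induces a bijection
$$
\F(M_0)\longrightarrow H^1\bigl(\Eq,\Lambda_I(M_0)\bigr).
$$
\end{theo}

\begin{proof}
Compose the bijections of propositions~\ref{prop:removal}
and~\ref{prop:descent}. The $F_\alpha$ are asymptotic to $\hat F_A$ by
corollary~\ref{coro:asymp}\,(i).
\end{proof}

\begin{rema}
In \cite{RSZ}, the set $\F(M_0)$ is also written as the quotient by
$\GL_n(\Ra)$ of the set of $\hat F\in\GL_n(\Rf)$ such that $\hat F[A_0]$
converges. Let us check this identification. By truncation,
$\GL_n(\Kf)=\GL_n(K)\,\GL_n(\Rf)$, so we may use $K$ and $\Kf$ instead.
Modulo $\GL_n(K)$, we may assume that $A:=\hat F[A_0]$ is block triangular,
with a pure diagonal $A_0'$ having the slopes and multiplicities of $A_0$.
Write $\hat F=\hat F_AD$, so that $D[A_0]=A'_0$. After preparing $A_0$ and
$A'_0$, a comparison of valuations shows that $D$ is block diagonal. Each
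diagonal block satisfies an equation $\sq x=Cx$ with $C$ holomorphic. It
converges, because $(q^h-C_0)x_h=\sum_{l\ge1}C_lx_{h-l}$ and
$(q^h-C_0)^{-1}\to0$. So $D\in\GL_n(K)$ and $D^{-1}\hat F\in\G(\Kf)$. Thus
each class contains the formal conjugacy of an element of $\X(K)$, and that
element is unique modulo $\GL_n(K)\cap\G(\Kf)=\G(K)$.
\end{rema}

\subsection{The theorem without an equation}

Every $\hat f=\sum a_hz^h\in\Rf$ is locally the expansion of a section of
$\Aa$. Indeed, take $D\subset\{|z|<1/2\}$ as above. On $q^{-m}D$, let $f$ be
the sum of those terms $a_hz^h$ for which $|a_h|\le|q|^m$. Each of them is at
most $|z|^{h-1}$ in modulus, and any given term is present for large $m$. So
$f$ is asymptotic to $\hat f$.

Any $\hat F\in G(\Rf)$ can be written $\hat F(0)\exp\hat X$, where $\hat X$ is
a series without constant term and with coefficients in the Lie algebra of
$G$. Lifting the coordinates of $\hat X$, we get local sections $F_\alpha$ of
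$G(\Aa)$ asymptotic to $\hat F$. The class of $(F_\alpha^{-1}F_\beta)$ in
$H^1(\Eq,\Lambda_I^G)$ depends only on the coset $G(\Ra)\hat F$.

\begin{theo}[First main theorem of \cite{RSZ}]\label{theo:first}
For every algebraic subgroup $G$ of $\GL_n(\C)$, this defines a bijection
$$
G(\Ra)\backslash G(\Rf)\longrightarrow H^1(\Eq,\Lambda_I^G).
$$
\end{theo}

\begin{proof}
\emph{Injectivity.} If $\hat F$ and $\hat F'$ have the same image, choose
lifts giving the same cocycle. The $F'_\alpha F_\alpha^{-1}$ glue to an
element of $G(\Aa(\Eq))=G(\Ra)$, whose expansion is $\hat F'\hat F^{-1}$.

\emph{Surjectivity for $\GL_n$.} Let $(g_{\alpha\beta})$ be a cocycle. Let
$(\chi_\alpha)$ be the pullback by $p$ of a smooth partition of unity
subordinate to $(V_\alpha)$. By $q$-invariance,
$\bar\partial\chi_\alpha=O(1/|z|)$, where
$\bar\partial:=\partial/\partial\bar z$. On $V_\beta^\epsilon$, put
$$
h_\beta:=\sum_\alpha\chi_\alpha\,g_{\alpha\beta}
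=I+\sum_\alpha\chi_\alpha\,(g_{\alpha\beta}-I).
$$
Then $h_\gamma=h_\beta g_{\beta\gamma}$, and both $h_\beta-I$ and
$\bar\partial h_\beta$ are $O(|z|^N)$ for all $N$. For small $\epsilon$, the
matrix $\omega:=-(\bar\partial h_\beta)h_\beta^{-1}$ is therefore well
defined, independent of $\beta$, and $O(|z|^N)$ for all $N$.

On continuous functions on the disc $|z|\le\epsilon$, the Cauchy transform
$$
P\varphi(z):=\frac1\pi\iint_{|\zeta|<\epsilon}
\frac{\varphi(\zeta)}{z-\zeta}\,d\xi\,d\eta\qquad(\zeta=\xi+i\eta)
$$
has norm at most $4\epsilon$, and $\bar\partial P\varphi=\varphi$ as
distributions. Take $\epsilon$ such that $4\epsilon\sup|\omega|\le1/3$. By
contraction, the equation $Y=I+P(Y\omega)$ has a continuous solution, and
$|Y-I|\le1/2$. We have $\bar\partial(Yh_\beta)=0$, so $F_\beta:=Yh_\beta$ is
holomorphic by Weyl's lemma. Moreover $F_\beta^{-1}F_\gamma=g_{\beta\gamma}$.
The identity
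$$
\frac1{z-\zeta}=-\sum_{0\le l<N}\frac{z^l}{\zeta^{l+1}}
+\frac{z^N}{\zeta^N}\cdot\frac1{z-\zeta}
$$
shows, for $N\ge1$, that $Y=S_N\hat Y+z^NP(\zeta^{-N}Y\omega)$, with a series
$\hat Y$ independent of $N$. The last transform is bounded. So all the
$F_\beta$ are asymptotic to $\hat Y$, which lies in $\GL_n(\Rf)$ since
$\hat Y(0)=Y(0)$.

\emph{Surjectivity for $G$.} If the cocycle has values in $G$, the coset
$F_\beta(z)G$ does not depend on $\beta$. It defines a holomorphic map from a
punctured disc to the complex manifold $\GL_n(\C)/G$, with limit $Y(0)G$ at
$0$. This map extends holomorphically to $0$. Since
$\GL_n(\C)\to\GL_n(\C)/G$ is a submersion, it lifts to some $H\in\GL_n(\Ra)$.
The $H^{-1}F_\beta$ have values in $G$ and define the same cocycle. Their
common expansion satisfies the equations of $G$, so it lies in $G(\Rf)$.
\end{proof}

\section{The affine structure and the normal form}\label{sec:affine}

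\subsection{The cokernel of $L_{ij}$}

\begin{lemm}\label{lemm:coker}
Let $i<j$ and $d:=\mu_j-\mu_i$.

\textup{(i)} Over $K$, the operator $L_{ij}$ is injective, and its cokernel
has dimension $r_ir_jd$.

\textup{(ii)} Assume that the slopes are integral and that $B_l=z^{\mu_l}A_l$
with $A_l$ constant. For any $a\in\Z$, the matrices with entries in
$\C z^a+\dots+\C z^{a+d-1}$ form a complement to the image of $L_{ij}$.
\end{lemm}

\begin{proof}
(i) Injectivity was seen over $\Kf$. Let $\mathscr V$ be the sheaf of
solutions of $\sq X=B_iXB_j^{-1}$ with entries in $\Hh$.
Theorem~\ref{theo:second}, applied to $P_i\oplus P_j$, identifies the cokernel
with $H^1(\Eq,\mathscr V)$. This identification is linear, since it sends $U$
to the differences of local solutions of $L_{ij}X=U$.

A solution can be prescribed freely on a small disc, so $\mathscr V$ is a
vector bundle. Its global sections are flat, hence zero. Its determinant is
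the sheaf of solutions of $\sq f=\delta f$, where
$\delta:=(\det B_i)^{r_j}(\det B_j)^{-r_i}$ has valuation $-r_ir_jd$. The
argument principle, applied to a nonzero meromorphic solution on a
fundamental annulus, gives $\deg\mathscr V=-r_ir_jd$. We conclude by
Riemann--Roch.

(ii) Divide by $B_i$ and conjugate by a power of $z$. We must then show that
the space $W$ of polynomial vectors of degree $<d$ is a complement to the
image of $1-T$, where $T=z^dC\sq$ with $C$ constant and invertible. Since
$1-T$ is bijective over $K/\Ra$, it suffices to work over $\Ra$.

Put $Jy:=\sum_{h\ge0}q^{-h}C^{-1}y_{h+d}z^h$. Then $JT=1$ and $\ker J=W$. So
$y-(1-T)x\in W$ if and only if $(J-1)x=Jy$, and we need only invert $1-J$.
Fix $\rho$ such that $|C^{-1}|\rho^{-d}\le1/2$. Then $J$ is a contraction for
the norm $\sum|y_h|\rho^h$. Since $J$ multiplies radii of convergence by
$|q|$, each germ $y$ has an iterate $J^ly$ of finite norm. Hence $\sum J^l$
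inverts $1-J$.
\end{proof}

\subsection{The Birkhoff--Guenther normal form}

\begin{theo}[Normal forms]\label{theo:affine}
For $i<j$, let $W_{ij}$ be a complement to the image of $L_{ij}$ over $K$.
Each class in $\F(M_0)$ contains exactly one matrix whose upper blocks lie in
the $W_{ij}$. Moreover, the functor $\Gamma\mapsto\F(\Gamma\otimes_\C M_0)$ on
commutative $\C$-algebras is represented by the affine space
$\bigoplus W_{ij}$, of dimension $\sum_{i<j}r_ir_j(\mu_j-\mu_i)$.
\end{theo}

\begin{proof}
Given $A$, the system \eqref{eq:blocks} determines $F_{ij}$ and
$V_{ij}\in W_{ij}$ uniquely, by induction on $j-i$. After tensoring by
$\Gamma$, the operator $L_{ij}$ is still injective and $\Gamma\otimes W_{ij}$
is a complement to its image. So the same argument applies, functorially, to
$\F(\Gamma\otimes M_0)=\G(\Gamma\otimes K)\backslash\X(\Gamma\otimes K)$.
\end{proof}

The complements of lemma~\ref{lemm:coker}\,(ii) give the Birkhoff--Guenther
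normal form. With $a=\mu_i$, this form is prepared.

\section{Summation and Stokes matrices}\label{sec:sum}

In this section the slopes are integral and $B_i=z^{\mu_i}A_i$, with $A_i$
constant.

\subsection{Divisors and multisummability}

The function $\theta(z):=\sum_{h\in\Z}q^{-h(h-1)/2}z^h$ satisfies
$\sq\theta=qz\theta$. Its zeros are simple and form the spiral $-q^\Z$.

Let $\Delta=(\Delta_1,\dots,\Delta_{k-1})$ be effective divisors on $\Eq$ with
$\deg\Delta_i=\mu_{i+1}-\mu_i$. Choose representatives $a\in\C^*$ of their
points. Put $\Delta_{ij}:=\Delta_i+\dots+\Delta_{j-1}$ and
$$
\theta_{ij}(z):=\prod\theta(-z/a),\qquad
\kappa_{ij}:=\prod(-a/q),\qquad
d_{ij}(z):=\prod\inf_{\xi\in aq^\Z}|1-z/\xi|,
$$
the products being over the points of $\Delta_{ij}$, with multiplicities.
Then $\theta_{ij}=\theta_{il}\theta_{lj}$ and
$\kappa_{ij}\,\sq\theta_{ij}=z^{\mu_j-\mu_i}\theta_{ij}$. The function
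$d_{ij}\le1$ is $q$-invariant, and it is comparable to $|\theta_{ij}|$ on
each compact annulus. We call $\Delta$ \emph{generic} if
$q^h\kappa_{ij}\alpha_j\ne\alpha_i$ for all $i<j$, all $h\in\Z$ and all
eigenvalues $\alpha_i$ of $A_i$ and $\alpha_j$ of $A_j$.

A sequence $(y_m)$ has \emph{order} $s$ if $y_m=O(c^m|q|^{sm^2/2})$. A
function $f\in R$ has \emph{growth} $s$ if its maxima on the annuli
$|q|^{-m-1}\le|z|\le|q|^{-m}$ have order $s$. It has \emph{order $s$ along a
divisor} if, for each point $a$ of multiplicity $e$, the sequences
$(f^{(h)}(q^{-m}a))_m$ with $h<e$ have order $s$. By the functional equation
and Cauchy's inequalities, $\theta_{ij}$ and its derivatives have growth
$\mu_j-\mu_i$.

Following \cite[\S5.4]{RSZ}, a function $f/\theta_{ij}$ with $f\in R$ is
\emph{multisummable} for the ordered partition
$(\Delta_{j-1},\dots,\Delta_i)$ if it satisfies the two conditions
below.\footnote{We correct two index slips in \cite[\S5.5]{RSZ}. The partition
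is printed there in the opposite order, although the proof starts from
$\Delta_{j-1}$, as it must. The non-resonance condition is printed with
$\Delta_i$ in place of $\Delta_{ij}$; equation \eqref{eq:G} shows that
uniqueness requires $\Delta_{ij}$.}
\begin{itemize}
\item[(a)] It is bounded near $0$ on each set $\{d_{ij}>\eta\}$ with $\eta>0$,
and $f$ has growth $\mu_j-\mu_i$.
\item[(b)] For $i\le l<j$, the function $f$ has order $\mu_l-\mu_i$ along
$\Delta_{i,l+1}$.
\end{itemize}

\subsection{Summability of the formal conjugacy}

Let $\G_\Delta$ be the set of $\G$-valued meromorphic germs $F$ on a punctured
disc such that each $\theta_{ij}F_{ij}$ is over $R$. It is a group, and it
contains $\G(R)$.

\begin{theo}[Summability]\label{theo:sum}
Let $\Delta$ be generic.

\textup{(i)} For $A\in\X(R)$, there is a unique $F=F_A^\Delta\in\G_\Delta$
such that $F[A_0]=A$.

\textup{(ii)} Let $A\in\X(K)$ be prepared, for instance in normal form. Then
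$F_{ij}$ is multisummable for $(\Delta_{j-1},\dots,\Delta_i)$. Moreover, there
are $c,\rho>0$ such that, for all $N\ge0$ and $0<|z|\le\rho$,
$$
\bigl|F_{ij}(z)-S_N(\hat F_A)_{ij}(z)\bigr|\le
\frac{c^{N+1}}{d_{ij}(z)}\,|q|^{N^2/(2(\mu_j-\mu_{j-1}))}\,|z|^N .
$$
\end{theo}

\begin{proof}
(i) Put $G_{ij}:=\theta_{ij}F_{ij}$ and $G_{jj}:=I$. With $A'=A_0$, the system
\eqref{eq:blocks} becomes
\begin{equation}\label{eq:G}
\kappa_{ij}(\sq G_{ij})A_j-A_iG_{ij}
=\sum_{i<s\le j}z^{-\mu_i}U_{is}\,\theta_{is}\,G_{sj}.
\end{equation}
On the $h$-th Laurent coefficient, the left side acts by
$X\mapsto q^h\kappa_{ij}XA_j-A_iX$. These maps are invertible by genericity.
Their inverses have limits as $h\to\pm\infty$, so they are uniformly bounded.
Hence \eqref{eq:G} has a unique solution over $R$, by induction on $j-i$.

(ii) Apply lemma~\ref{lemm:asymp} to \eqref{eq:column}. The poles of $x$ are
bounded by $\Delta_{ij}$, so $|x(z_0)|\le c/d_{ij}(z_0)=c/d_{ij}(z)$. This
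gives the estimate. The case $N=0$ and the functional equation of
$\theta_{ij}$ give (a).

We prove (b) by induction on $j-i$. On the right of \eqref{eq:G}, the terms
with $s>l$ vanish along $\Delta_{i,l+1}$. For $s\le l$, the factor
$\theta_{is}$ vanishes along $\Delta_{is}$ and has growth $\mu_s-\mu_i$, while
$G_{sj}$ has order $\mu_l-\mu_s$ along $\Delta_{s,l+1}$. By Leibniz's rule,
the right side thus has order $\mu_l-\mu_i$ along
$\Delta_{is}+\Delta_{s,l+1}=\Delta_{i,l+1}$. Let $a$ be a point of this
divisor, of multiplicity $>h$. Differentiating \eqref{eq:G} $h$ times, we see
that $g_m:=|G_{ij}^{(h)}(q^{-m}a)|$ satisfies $g_m\le cg_{m-1}+y_m$, where
$(y_m)$ has order $\mu_l-\mu_i\ge0$. So $(g_m)$ has that order too.
\end{proof}

\subsection{The Stokes matrix as a complete invariant}

Let $\Delta,\Delta'$ be generic, with $\Delta_{1k}$ and $\Delta'_{1k}$ of
disjoint supports. Call a $\G$-valued meromorphic germ $S$ \emph{privileged}
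if $S[A_0]=A_0$ and the poles of each $S_{ij}$ are bounded by
$\Delta_{ij}+\Delta'_{ij}$. The Stokes matrices of \cite[\S5.5, \S6.1]{RSZ}
correspond to the case where $\Delta$ and $\Delta'$ are each supported at one
point.

\begin{theo}[Stokes phenomenon]\label{theo:stokes}
The map $A\mapsto(F_A^\Delta)^{-1}F_A^{\Delta'}$ induces a bijection from
$\F(M_0)$ onto the set of privileged matrices.
\end{theo}

\begin{proof}
The image consists of privileged matrices, because these form a group under
the stated pole bounds: products and inverses respect the bounds, and the
quotient of two solutions fixes $A_0$. By uniqueness,
$F^\Delta_{H[A]}=HF^\Delta_A$ for $H\in\G(R)$. So the map is defined on
$\G(R)\backslash\X(R)$, which is $\F(M_0)$ by proposition~\ref{prop:removal}.

If $A$ and $A'$ have the same image, then
$F_{A'}^\Delta(F_A^\Delta)^{-1}=F_{A'}^{\Delta'}(F_A^{\Delta'})^{-1}$. This
matrix lies in $\G_\Delta\cap\G_{\Delta'}=\G(R)$ and sends $A$ to $A'$.

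Let $S$ be privileged. We solve $F'=FS$ with $F\in\G_\Delta$ and
$F'\in\G_{\Delta'}$, that is,
$$
F'_{ij}-F_{ij}=S_{ij}+\sum_{i<l<j}F_{il}S_{lj}.
$$
By induction on $j-i$, the right side is known and its poles are bounded by
$\Delta_{ij}+\Delta'_{ij}$. Mittag-Leffler's theorem on a punctured disc
splits it as required. Then $A:=F[A_0]=F'[A_0]$ has no poles, so
$A\in\X(R)$, and its image is $S$.
\end{proof}

\end{document}
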